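# Degrees of Freedom and Algorithms for an Interference Network with Multi-Antenna Receivers and Delayed Channel Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user fast-fading interference channel in which each transmitter has one antenna, each receiver has $N\ge 2$ antennas, and the transmitters learn the channel only after it has changed. We develop an outer bound to the capacity region that holds for arbitrary, possibly nonlinear, codes, and we propose two linear transmission algorithms. Three cases arise. For $K\le N+1$, channel knowledge is known not to affect the degrees of freedom (DoF). For $K=N+2$, the first case in which it matters, our second algorithm meets the outer bound and the sum DoF is exactly
$$\frac{K^2(K-2)}{K^2-K+1}.$$
For example, four users with two-antenna receivers have $32/13$ DoF, against $2$ with no channel knowledge and $8/3$ with instantaneous knowledge. For $K>N+2$ the bounds do not meet, but their relative gap is below $1/(2N+7)$ whenever $K\le 2N+1$.

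## I. Introduction

The DoF of an interference network depend strongly on the channel state information at the transmitters (CSIT). Consider $K>N$ single-antenna transmitters and receivers with $N$ antennas. With instantaneous CSIT, interference alignment yields $KN/(N+1)$ DoF [2], [3]. Without CSIT and under i.i.d. fading, only $N$ DoF remain [4]. When fading is fast, feedback supplies only past channel states, and it is natural to ask how much of the alignment gain survives.

Maddah-Ali and Tse [5] showed that such delayed CSIT is useful in broadcast channels, and the two-user MIMO interference channel was solved in [6]. With three or more users, no transmitter can reproduce the interference seen at a receiver. Algorithms for this situation were given in [7]–[10] for single-antenna nodes and in [11], [12] for multi-antenna nodes. The outer bounds used in [12] grant the transmitters either instantaneous CSIT or full cooperation.

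Lashgari, Avestimehr and Suh [13] obtained a bound that reflects both the delay and the separation of the transmitters. It equals $9/7$ for three single-antenna users and is restricted to linear codes. For $N\ge2$, to our knowledge, the DoF was not known for any $K\ge N+2$. For $K=N+2$, the best outer bound we know of was the instantaneous-CSIT value.

Our approach has parallels in the work of Papadopoulos, Chatzidiamantis and Georgiadis [1] on a cognitive erasure network with feedback. It contains two complementary ideas.

- In the algorithm, a receiver stores a mixture that it cannot decode. A transmitter holding only one constituent later makes that mixture useful.
- In the converse, transmission time is classified according to which nodes already know the transmitted packet.

The main difference in our setting is that all transmitters may code arbitrarily and transmit simultaneously. A signal therefore need not be either known or unknown to a receiver, and the classification must be made within each slot. Our contributions are the following.

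1. We show that every slot can be split into a part that a receiver resolves and a part that fills all its antennas. This gives an outer bound for all codes and all $K\ge N+2$. The way the two parts are combined extends the linear argument of [13]. The splitting lemma is related to aligned image sets [14] and to Kaufman's proof of the projection theorem [15].
2. We give an algorithm for all $K\ge N+2$ that aligns interference after it has been received. This idea is due to Kang and Choi [9] for $N=1$. We implement it with the monomial construction of [2], [3].
3. For $K=N+2$, we give an algorithm in which each transmitter folds its constituents of stored mixtures into its later symbols. Its closing steps use partial nulling and symbols of common interest, in the spirit of [5], [7], [8]. This algorithm meets the outer bound.

Section II gives the model and Section III states the results. Section IV describes and analyzes the algorithms, and Section V concludes. The outer bound is proved in the Appendix.

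## II. Notation, System Model and Channel Codes

### A. Notation

- User indices are taken modulo $K$, and $\mathcal N_j=\{1,\dots,K\}\setminus\{j\}$.
- $Y^t=(Y(1),\dots,Y(t))$ and $W_{\mathcal U}=(W_k:k\in\mathcal U)$. The complement $\mathcal U^c$ is taken in $\{1,\dots,K\}$.
- Logarithms are to base 2, and "a.s." means almost surely.

### B. System Model

In slot $t$, transmitter $k$ sends $X_k(t)\in\mathbb C$ and receiver $j$ observes
$$Y_j(t)=\sum_{k=1}^K G_{jk}(t)X_k(t)+Z_j(t)\in\mathbb C^N .$$
All entries of the vectors $G_{jk}(t)$ and $Z_j(t)$ are independent $\mathcal{CN}(0,1)$ variables. The collection $G(t)$ of all channel vectors becomes known to every node at the end of slot $t$.

### C. Channel Codes and Channel Capacity

A code of length $n$ and rate $(R_1,\dots,R_K)$ consists of the following.

- Messages $W_k$, uniform on sets of size $\lceil 2^{nR_k}\rceil$, independent of each other and of the channel and noise.
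- Encoders $X_k(t)=f_{k,t}(W_k,G^{t-1})$ with $\sum_{t=1}^n E|X_k(t)|^2\le nP$.
- Decoders $\hat W_j=g_j(Y_j^n,G^n)$.

A rate vector is achievable if the error probability vanishes along a sequence of such codes. With $C(P)$ the supremum of achievable sum rates, the sum DoF is
$$d(K,N)=\limsup_{P\to\infty}\frac{C(P)}{\log P}.$$

## III. Main Results

The first theorem is the outer bound.

**Theorem 1.** Let $K\ge N+2$. There is a constant $c=c(K,N)$ such that, for $P\ge16$, every achievable rate vector satisfies
$$R_j+\frac{N+1}{K}\sum_{k\in\mathcal N_j}R_k\le N\log P+c\log\log P,\qquad j=1,\dots,K. \tag{1}$$

*Proof.* See the Appendix. ∎

**Corollary 2.** For $K\ge N+2$,
$$d(K,N)\le \hat d:=\frac{NK^2}{K+(N+1)(K-1)}<\frac{KN}{N+1}.$$

*Proof.* Add the $K$ inequalities (1). The strict inequality is equivalent to $K>N+1$. ∎

The next theorem gives the DoF or an inner bound, depending on the number of users.

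**Theorem 3.**

1. If $K\le N+1$, then $d(K,N)=\min\{K,N\}$.
2. If $K=N+2$, then
$$d(K,N)=\hat d=\frac{K^2(K-2)}{K^2-K+1}.$$
3. If $K>N+2$, then
$$\check d:=\frac{KN(N+1)}{N^2+N+K}\le d(K,N)\le\hat d .$$

*Proof.* Part 1 is known [3], [4] and is listed for completeness. Parts 2 and 3 follow from Corollary 2 and Propositions 6–8. ∎

The table compares the cases $K=N+2$.

| $(K,N)$ | No CSIT | Algorithm 1 | Delayed CSIT, exact | Instantaneous CSIT |
|---|---|---|---|---|
| $(4,2)$ | $2$ | $12/5$ | $32/13$ | $8/3$ |
| $(5,3)$ | $3$ | $60/17$ | $25/7$ | $15/4$ |
| $(6,4)$ | $4$ | $60/13$ | $144/31$ | $24/5$ |

In part 3, the relative deviation between the bounds is
$$\frac{\hat d-\check d}{\hat d}=\frac{(K-N-1)^2}{K(N^2+N+K)} .$$
This increases with $K$ and is below $1/(2N+7)$ at $K=2N+1$.

Also, $\check d$ is the fraction $(N+1)^2/(N^2+N+K)$ of the instantaneous-CSIT value. Hence delayed CSIT retains asymptotically all the DoF when $N\to\infty$ and $K=o(N^2)$. We make no claim of tightness when $K$ is much larger than $N$.

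## IV. Transmission Algorithms

We first present a simple algorithm, valid for all $K\ge N+2$, and then refine it for $K=N+2$. Noise and power are ignored until Proposition 8.

Let $\mathcal P_j=\{j-1,\dots,j-N\}$. Receiver $j$ multiplies $Y_j(t)$ by the inverse of the matrix $[G_{jk}(t)]_{k\in\mathcal P_j}$ and obtains
$$\hat Y_{jk}(t)=X_k(t)-\sum_{l\in\mathcal N_j\setminus\mathcal P_j}z_{jkl}(t)X_l(t)+\gamma_{jk}(t)X_j(t),\qquad k\in\mathcal P_j. \tag{2}$$
Given the inverted matrices, the variables $z$ and $\gamma$ are nondegenerate Gaussian. They therefore have a joint density.

Each slot has $\nu=KN(K-N-1)$ variables $z$. For $\alpha\in\mathbb Z_{\ge0}^\nu$, let $z^\alpha(t)$ be the corresponding monomial. Distinct monomials are linearly independent functions, and a nonzero polynomial is a.s. nonzero at a point having a density. This gives the following.

**Fact 4.** For any $h$ distinct exponents and any $h$ distinct slots, the matrix $[z^\alpha(t)]$ is a.s. nonsingular.

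Fix $0<\theta<N/(N+1)$ and an integer $Q$. Put $n_0=Q^\nu$ and
$$\mathcal B=\{0,\dots,Q-1\}^\nu,\qquad \mathcal A=\{\alpha\in\mathcal B:\alpha_1<\lfloor\theta Q\rfloor\},\qquad \mathcal R=\mathcal B\setminus\mathcal A,$$
$$\mathcal A^+=\{0,\dots,\lfloor\theta Q\rfloor\}\times\{0,\dots,Q\}^{\nu-1}.$$
Both $|\mathcal A|/n_0$ and $|\mathcal A^+|/n_0$ tend to $\theta$. We take $Q$ large enough that
$$N(n_0-|\mathcal A^+|)\ge|\mathcal A|. \tag{3}$$

A *block* consists of $n_0$ slots, in each of which every transmitter sends a new data symbol. After a block, by Fact 4, transmitter $k$ can write what it sent uniquely as
$$X_k(t)=\sum_{\alpha\in\mathcal B}s_{k,\alpha}z^\alpha(t).$$
Recovering the coefficients $s_{k,\alpha}$ is equivalent to recovering the data.

### A. Description of Algorithm 1

The interference caused by coefficients indexed by $\mathcal A$ is already aligned at every receiver. Algorithm 1 removes the other coefficients by sending them to everybody.

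*1) Detailed description:*

**Algorithm 1**

1. Send one block.
2. List the coefficients $s_{k,\alpha}$, $\alpha\in\mathcal R$, cycling through the transmitters. Send them $N$ per slot, each from its own transmitter.

### B. Description of Algorithm 2

Let $K=N+2$. Algorithm 2 replaces Step 2 above by a cheaper procedure, based on the following observation.

Suppose the $N+1$ interferers of receiver $j$ transmit together. Receiver $j$ stores a mixture that determines their symbols up to one unknown direction. Once that direction is known, each transmitter can modify its unsent coefficients so that the same direction is also invisible to receiver $j$ in the earlier blocks. The stored mixture then suffices for cancellation, and receiver $j$ never needs to separate it.

Now $\mathcal N_j\setminus\mathcal P_j=\{j+1\}$. For $k\in\mathcal P_j$, write $z_{jk}=z_{j,k,j+1}$ and let $e_{jk}\in\mathbb Z^\nu$ be the unit exponent of this variable. Set $z_{j,j+1}=1$ and $e_{j,j+1}=0$. Then (2) becomes
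$$\hat Y_{jk}=X_k-z_{jk}X_{j+1}+\gamma_{jk}X_j,\qquad k\in\mathcal P_j. \tag{4}$$

We use $K-1$ blocks, numbered $r=1,\dots,K-1$. The coefficients of all transmitters form a vector $s$ with *positions* $(k,r,\alpha)$. Let $\Phi_j(s)$ be the output of receiver $j$ over these blocks. The map $\Phi_j$ is linear and is determined by the channel.

**Order of transmission.** Define linear functions $\omega_r$ on $\mathbb Z^\nu$, called *levels*, by their values on $e_{jk}$, $k\in\mathcal P_j$:

- $\omega_1(e_{jk})=1$ for all $j,k$.
- For $r\ge2$, $\omega_r(e_{jk})=-1$ if $k=j+r$, and $\omega_r(e_{jk})=0$ otherwise.

In both cases,
$$\omega_r(e_{jk}-e_{j,j+r})=1\qquad\text{for } k\in\mathcal N_j\setminus\{j+r\}. \tag{5}$$

Take the set of $\beta$ with $\beta+\{-1,0,1\}^\nu\subseteq\mathcal R$. Discard fewer than $KN$ of its points so that the remaining set $\mathcal R^\circ$ has size divisible by $KN$. Then $|\mathcal R\setminus\mathcal R^\circ|=o(n_0)$ as $Q\to\infty$. For each $r$, list $\mathcal R^\circ$ as $\beta_r(1),\beta_r(2),\dots$ in nondecreasing order of $\omega_r$.

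**Invisible vectors.** For $\beta\in\mathcal R^\circ$, let $v(j,r,\beta)$ be the vector with ones at the positions
$$(k,\ r,\ \beta+e_{jk}-e_{j,j+r}),\qquad k\in\mathcal N_j,$$
and zeros elsewhere. It corresponds to the signals $X_j=0$ and $X_k=z_{jk}X_{j+1}$. Hence, by (4),
$$\Phi_j\big(v(j,r,\beta)\big)=0. \tag{6}$$
One of its nonzero positions is $(j+r,r,\beta)$. By (5), the others have strictly higher level, and all their exponents lie in $\mathcal R$.

*1) Detailed description:*

**Algorithm 2**

1. Send $K-1$ blocks and compute $s$.

2. For $p=1,\dots,|\mathcal R^\circ|$, and within each $p$ for $j=1,\dots,K$, use one slot, said to be of *type $j$*.

   a) Transmitter $j$ is silent. For each $r$, transmitter $k=j+r$ sends the current value $u_k$ at position $(k,r,\beta_r(p))$.

   b) After the feedback, let $\lambda_k=z_{jk}(t)$, where $t$ is this slot. Put
   $$w_k=u_k/\lambda_k,\qquad b=\sum_{r=1}^{K-1}\lambda_{j+r}\,v\big(j,r,\beta_r(p)\big).$$
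   Write $b=\sum_{k\in\mathcal N_j}b^{(k)}$, where $b^{(k)}$ is supported on the positions of transmitter $k$.

   c) Each transmitter $k\in\mathcal N_j$ subtracts $w_kb^{(k)}$ from its part of $s$.

   We call $w=(w_k)_{k\in\mathcal N_j}$ a *tuple* of type $j$.

3. For each $j$, divide the tuples of type $j$ into *groups* of $KN=(K-1)^2-1$. Divide each group into classes $\mathcal C_l$, $l\in\mathcal N_j$, one of size $K-2$ and the others of size $K-1$. Define
$$M_{lk}=\sum_{w\in\mathcal C_l}w_k,\qquad l,k\in\mathcal N_j .$$
For each group, use one slot $t$ in which transmitter $j$ is silent and each $k\in\mathcal N_j$ sends $M_{kk}$. After the feedback, with $\mu_l=z_{jl}(t)$, transmitter $k$ computes the $N$ *residuals* of type $j$
$$\sigma_{lk}=M_{lk}-\mu_lM_{j+1,k},\qquad l\in\mathcal P_j .$$

4. Arrange the groups in *batches*, each containing one group of every type. Each transmitter holds $N(K-1)$ residuals per batch. For each batch, use $(K-1)^2$ slots in which all transmitters send fixed linear combinations of their residuals. The combinations are chosen in the proof of Proposition 7.

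5. Send the current values at the positions with exponent in $\mathcal R\setminus\mathcal R^\circ$, one per slot.

Every operation of a transmitter involves only its own data and past channel states.

### C. Performance Analysis of Algorithms

**Lemma 5.** If $s_{k,\alpha}=0$ in a block for all $k$ and all $\alpha\in\mathcal R$, then a.s. each receiver can recover its own coefficients from its outputs in that block.

*Proof.* Let $U$ and $U^+$ be the subspaces of $\mathbb C^{n_0}$ spanned by the monomials with exponents in $\mathcal A$ and $\mathcal A^+$. In (2), the interference lies in $U^+$ and $X_j\in U$. It suffices to show that the map
$$U\ni x\mapsto(\gamma_{jk}\,x\bmod U^+)_{k\in\mathcal P_j}$$
is injective, where products are taken slot by slot.

Fix $z$ satisfying Fact 4. Injectivity is the nonvanishing of some minor, which is a polynomial in $\gamma$. So it is enough to exhibit one $\gamma$ for which it holds.

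By (3), there are $N$ sets of slots $\mathcal T_k$, each of size $n_0-|\mathcal A^+|$, whose union has at least $|\mathcal A|$ elements. Let $\gamma_{jk}$ be the indicator of $\mathcal T_k$. If $\gamma_{jk}x\in U^+$, then this vector vanishes on $|\mathcal A^+|$ slots, so it is zero by Fact 4. If this holds for all $k$, then $x$ vanishes on at least $|\mathcal A|$ slots, and Fact 4 gives $x=0$. ∎

In the next two propositions, the *rate* of an algorithm is its total number of data symbols divided by its number of slots. Limits are taken as $Q\to\infty$ and then $\theta\uparrow N/(N+1)$.

**Proposition 6.** Under Algorithm 1, every receiver a.s. recovers its data, and the rate tends to $\check d$.

*Proof.* At most $N$ transmitters are active in a slot of Step 2, so every receiver recovers all symbols sent there. It subtracts their contribution from the block and applies Lemma 5.

The algorithm carries $Kn_0$ symbols in $n_0+\lceil K|\mathcal R|/N\rceil$ slots. Since $|\mathcal R|/n_0\to1/(N+1)$, the rate tends to $\check d$. ∎

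**Proposition 7.** Let $K=N+2$. Under Algorithm 2, every receiver a.s. recovers its data, and the rate tends to $K^2N/(K^2-K+1)$.

*Proof.* We follow the steps of the algorithm.

1) *The effect of Step 2.* The summands of $b$ lie in different blocks, so $b^{(k)}$ has entry $\lambda_k$ at the position just sent by transmitter $k$. Step 2c therefore sets that position to zero.

Every other position that it changes in block $r$ has exponent in $\mathcal R$ and level higher than that of $\beta_r(p)$. Thus a position that has been sent is never changed again. Every position with exponent in $\mathcal R^\circ$ is sent exactly once. Consequently,
$$s^{\rm initial}=s^{\rm final}+\sum_{\text{slots of Step 2}}\ \sum_k w_kb^{(k)}, \tag{7}$$
and $s^{\rm final}$ vanishes at all exponents in $\mathcal R^\circ$.

2) *Receiver $j$ can cancel the tuples of type $j$.* By (4), in a slot of type $j$ it observes $\lambda_k(w_k-w_{j+1})$ for $k\in\mathcal P_j$. It therefore knows all differences between entries of $w$. By (6), $\Phi_j(b)=0$, and so
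$$\Phi_j\Big(\sum_kw_kb^{(k)}\Big)=\sum_k(w_k-w_{j+1})\,\Phi_j(b^{(k)}). \tag{8}$$
Receiver $j$ can compute the right-hand side.

3) *Receiver $j$ knows the residuals of type $j$.* By item 2, it knows $M_{lk}-M_{ll}$ for all $l,k$. By (4), Step 3 gives it $M_{ll}-\mu_lM_{j+1,j+1}$. These quantities determine
$$\sigma_{lk}=(M_{ll}-\mu_lM_{j+1,j+1})+(M_{lk}-M_{ll})-\mu_l(M_{j+1,k}-M_{j+1,j+1}).$$

4) *Every receiver learns all residuals.* Put $T=(K-1)^2$. In a batch, receiver $i$ lacks $N(K-1)$ residuals of transmitter $i$ and $N(K-2)$ of each other transmitter. This makes $NT$ unknowns, with at most $T$ per transmitter, and Step 4 gives $NT$ equations. Their determinant is a polynomial in the combining coefficients and the channel vectors.

To see that it is nonzero, number the unknowns $q=0,\dots,NT-1$, transmitter by transmitter. Assign unknown $q$ to slot $q\bmod T$ and antenna $\lfloor q/T\rfloor$. The unknowns of one transmitter occupy distinct slots. Send each unknown in its slot, through the unit channel vector of its antenna. The resulting matrix is a permutation matrix.

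Hence we can fix combining coefficients for which all $K$ determinants are nonzero polynomials in the channel. They are then a.s. nonzero.

5) *Receiver $i$ learns all tuples of each type $j\ne i$.* Fix a group. By linearity, it suffices to show that its tuples are zero whenever its residuals and the corresponding outputs of receiver $i$ in Steps 2 and 3 are zero.

In any slot, the $N\times(N+1)$ matrix $[G_{ik}]_{k\in\mathcal N_j}$ a.s. has a one-dimensional kernel. This kernel is uniformly distributed and independent of the channel to receiver $j$.

Zero output in Step 2 means that each tuple is $w=y_w\rho_w$. Here $y_w$ is a scalar, and $\rho_w$ is the kernel vector of that slot divided entrywise by $\lambda$.

Zero residuals mean that $M_{lk}=\mu_l\xi_k$ for all $l,k$, where $\xi_k=M_{j+1,k}$. Zero output in Step 3 means that $(\mu_k\xi_k)_k$ lies in the kernel of that slot. Hence $\xi=\eta\rho$, where $\eta$ is a scalar and $\rho$ is that kernel vector divided entrywise by $\mu$.

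Given the channels to receiver $j$, the lines spanned by $\rho$ and by the $\rho_w$ are independent and have densities. So a.s. any $K-1$ of these vectors are linearly independent in $\mathbb C^{K-1}$. Row $l$ of $M$ gives
$$\sum_{w\in\mathcal C_l}y_w\rho_w=\mu_l\,\eta\,\rho .$$
For the class of size $K-2$, this forces $\eta=0$. Every class then gives $y_w=0$.

6) *Decoding.* Receiver $i$ removes the sum in (7) from its outputs in Step 1. It uses (8) for type $i$ and item 5 for the other types. It also removes the values received in Step 5.

What remains is generated by coefficients with exponents in $\mathcal A$. By Lemma 5, the receiver obtains all of its own part of $s^{\rm final}$. Transmitter $i$ contributes only to tuples of types $j\ne i$, which receiver $i$ knows. Thus (7) yields its part of $s^{\rm initial}$.

7) *Length.* Steps 2, 3 and 4 together use
$$|\mathcal R^\circ|\Big(K+\frac1N+\frac{(K-1)^2}{KN}\Big)=|\mathcal R^\circ|\,\frac{(K-1)(K^2-1)}{KN}$$
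slots. Step 1 uses $(K-1)n_0$ slots and Step 5 uses $o(n_0)$. Since $|\mathcal R^\circ|/n_0\to1/(K-1)$, the total length divided by $(K-1)n_0$ tends to
$$1+\frac{K+1}{KN}=\frac{K^2-K+1}{KN}.$$
The algorithm carries $K(K-1)n_0$ symbols, which gives the stated rate. ∎

The last proposition restores the noise and the power constraint.

**Proposition 8.** Fix $Q$ and $\theta$, and suppose that one of the algorithms carries $a$ symbols per user in $T_0$ slots. Then $\liminf_{P\to\infty}C(P)/\log P\ge Ka/T_0$.

*Proof.* Each transmitted signal is a linear form in the data, with coefficients determined by past channel states. Each decoded symbol is a linear form in the outputs. All coefficients are a.s. finite.

Given $\epsilon>0$, choose $\Gamma$ such that, with probability at least $1-\epsilon$, all these forms have $\ell_1$-norm at most $\Gamma$. Call such a run *good*. This event depends only on the channel.

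Draw the data independently and uniformly from the disc of radius $\sqrt P/\Gamma$. Let a transmitter send zero whenever its form has norm above $\Gamma$. The power constraint then always holds.

In a good run, each receiver obtains its data plus noise of variance at most $\Gamma^2$ per symbol. Given the channel, the mutual information between a user's data and its outputs is therefore at least
$$(1-\epsilon)\,a\,\big(\log P-\log(e\Gamma^4)\big)$$
for large $P$. Independent random coding across runs achieves this rate per run for all users simultaneously. Let $P\to\infty$ and then $\epsilon\to0$. ∎

## V. Conclusion & Further Work

We derived an outer bound, valid for all codes, for the interference channel with single-antenna transmitters, $N$-antenna receivers and delayed CSIT. For $K=N+2$ we gave a linear algorithm that meets it. In these networks delayed CSIT is strictly better than no CSIT and strictly worse than instantaneous CSIT, and nonlinear codes add no sum DoF.

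The exact DoF for $K>N+2$ remains open. So do the full DoF region and the case of transmitters with several antennas.

## Appendix: Proof of Theorem 1

Fix $P\ge16$ and a sequence of codes with vanishing error probability. Write $\mathbf G=G^n$. The notation $x\lesssim y$ means
$$x\le y+c\,n\log\log P+o(n),$$
where $c$ depends only on $K$ and $N$.

### A. Preliminary Results

The first lemma says that any receiver can separate $N$ users once the other messages are given.

**Lemma 9.** If $|\mathcal U|=N$ and $i\notin\mathcal U$, then
$$n\sum_{k\in\mathcal U}R_k\lesssim I(W_{\mathcal U};Y_i^n\mid W_{\mathcal U^c},\mathbf G).$$

*Proof.* By Fano's inequality and the chain rule,
$$n\sum_{k\in\mathcal U}R_k\le I(W_{\mathcal U};Y_i^n\mid W_{\mathcal U^c},\mathbf G)+I(W_{\mathcal U};Y_{\mathcal U}^n\mid Y_i^n,W_{\mathcal U^c},\mathbf G)+o(n).$$
After the known signals are removed, the outputs in a slot are $FX_{\mathcal U}+Z_i$ and $F'X_{\mathcal U}+Z_{\mathcal U}$, where $F$ is $N\times N$. Subtracting $F'F^{-1}$ times the first from the second leaves $Z_{\mathcal U}-F'F^{-1}Z_i$. Hence the second mutual information is at most
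$$nN\,E\log\big(1+\|F'F^{-1}\|^2\big).$$
This expectation is finite. Indeed, $\|F^{-1}\|\le\|F\|^{N-1}/|\det F|$, and $|\det F|^2$ is a product of independent Gamma variables. ∎

Put $m=K-1$ and $L=\lceil\log_4P\rceil$. For $0\le \ell<L$, let $q_\ell$ round every real and imaginary coordinate down to a multiple of $2^\ell$. Let $q_L\equiv0$. The next lemma splits one slot.

**Lemma 10.** Let $X\in\mathbb C^m$ have finite second moment and take finitely many values given each value of a random variable $A$. Let $F\in\mathbb C^{N\times m}$ and $Z\in\mathbb C^N$ have i.i.d. $\mathcal{CN}(0,1)$ entries, with $F$, $Z$ and $(X,A)$ mutually independent. Put $Y=FX+Z$.

There is a function $S\in\{0,\dots,L\}$ of $(X,A)$ such that $V=(S,q_S(X))$ satisfies
$$H(V\mid A)+2N\,E[S]\le h(Y\mid F,A)+N+m\log9+3\log(L+1). \tag{9}$$
Moreover,
$$h\big(F(X-q_S(X))+Z\mid S\big)\le2N\,E[S]+N\log\Big(\pi e\big(1+2m+4^{-L}E\|X\|^2\big)\Big). \tag{10}$$
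Inequality (10) remains true if a fixed set of columns of $F$ is replaced by zeros.

*Proof.* To prove (9), condition on a value of $A$ and let $\mu$ be the law of $X$.

For $\ell<L$, let $D_\ell(x)=\{x':q_\ell(x')=q_\ell(x)\}$. Let $D^*_\ell(x)$ be the union of this cube and its neighbors, $9^m$ cubes in all. Set $D_L(x)=D_L^*(x)=\mathbb C^m$. Define
$$\varphi(x)=\max_{0\le\ell\le L}4^{-N\ell}\mu\big(D^*_\ell(x)\big),$$
and let $S(x)$ be the smallest maximizer.

Let $f(\cdot\mid F)$ be the density of $Y$ given $F$. The vector $F(x-x')+Z$ has law $\mathcal{CN}(0,(1+\|x-x'\|^2)I)$. Therefore
$$E\,f(Fx+Z\mid F)=\int\big(\pi(2+\|x-x'\|^2)\big)^{-N}\mu(dx').$$
Let $\ell$ be the smallest index with $x'\in D_\ell^*(x)$. If $\ell\ge1$, then $\|x-x'\|\ge2^{\ell-1}$. In all cases the integrand is at most $2^N4^{-N\ell}$, so the integral is at most $2^N(L+1)\varphi(x)$. By Jensen's inequality,
$$h(Y\mid F)\ge2N\,E[S]-E\log\mu\big(D_S^*(X)\big)-N-\log(L+1). \tag{11}$$

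Next, assign to each pair (scale, cell) the weight $\mu(\text{cell})/(L+1)$. These weights sum to one, so
$$H(V)\le\log(L+1)-E\log\mu\big(D_S(X)\big). \tag{12}$$

For each fixed $\ell$, summing over the cells gives $E[\mu(D_\ell^*(X))/\mu(D_\ell(X))]\le9^m$. Hence
$$E\log\frac{\mu(D_S^*(X))}{\mu(D_S(X))}\le\log\sum_{\ell=0}^LE\,\frac{\mu(D_\ell^*(X))}{\mu(D_\ell(X))}\le\log\big((L+1)9^m\big). \tag{13}$$
Combining (11)–(13) and averaging over $A$ gives (9).

To prove (10), put $\xi=X-q_S(X)$. We have $\|\xi\|^2\le2m4^S$ when $S<L$, and $\xi=X$ when $S=L$. Thus each coordinate of $2^{-S}(F\xi+Z)$ has second moment at most $1+2m+4^{-L}E\|X\|^2$, also if some columns of $F$ are zero. Apply the Gaussian maximum-entropy bound to this vector. Undoing the scaling adds $2N\,E[S]$. ∎

*1) Unresolved Time:* Fix a receiver $j$ and define
$$\bar Y(t)=Y_j(t)-G_{jj}(t)X_j(t),\qquad J=I(W_{\mathcal N_j};\bar Y^n\mid\mathbf G),\qquad J_k=I(W_k;\bar Y^n\mid\mathbf G).$$
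Here $J$ measures the total interference. The quantity $J_k$ measures what this interference reveals about user $k$ alone.

Apply Lemma 10 in slot $t$ with
$$X=X_{\mathcal N_j}(t),\qquad F=F_t=[G_{jk}(t)]_{k\in\mathcal N_j},\qquad A=A_t=(\bar Y^{t-1},G^{t-1}).$$
The independence hypothesis holds because CSIT is delayed. Call the resulting variables $S_t$ and $V(t)$, and set
$$\tau=2\sum_{t=1}^nE[S_t],\qquad V_k=\big(S_t,\ q_{S_t}(X_k(t))\big)_{t=1}^n .$$
The quantity $\tau$ plays the role of the scheduling times in [1]. It counts the signal levels that receiver $j$ leaves unresolved, while $V_k$ is the resolved part of the signal of user $k$.

By concavity and the power constraint,
$$\sum_{t=1}^n\log\big(1+2m+4^{-L}E\|X_{\mathcal N_j}(t)\|^2\big)\le n\log(1+3m). \tag{14}$$

**Lemma 11.** The following hold.

1. $N\tau\lesssim J$.
2. $H(V_k\mid\mathbf G)\lesssim J_k$ for $k\in\mathcal N_j$.
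3. For every $\mathcal U\subseteq\mathcal N_j$ and every receiver $i$,
$$I(W_{\mathcal U};Y_i^n\mid W_{\mathcal U^c},\mathbf G)\lesssim\sum_{k\in\mathcal U}H(V_k\mid\mathbf G)+N\tau .$$

*Proof.* Future channel states, and the entries of $G(t)$ outside $F_t$, are independent of $(\bar Y(t),F_t,A_t)$. Hence
$$J=\sum_th(\bar Y(t)\mid F_t,A_t)-nN\log\pi e.$$
Summing (9) over $t$ gives item 1.

For item 2, write
$$H(V(t)\mid\bar Y(t),F_t,A_t)=H(V(t)\mid A_t)-h(\bar Y(t)\mid F_t,A_t)+h(\bar Y(t)\mid V(t),F_t,A_t).$$
Bound the first two terms by (9) and the third by (10). The terms $2N\,E[S_t]$ cancel. Summing over $t$ and using (14) gives
$$H(V_k\mid\bar Y^n,\mathbf G)\le H(V^n\mid\bar Y^n,\mathbf G)\lesssim0.$$
Also, $V_k$ is a function of $(S^n,W_k,\mathbf G)$, so $H(V_k\mid W_k,\mathbf G)\le n\log(L+1)$. Therefore
$$H(V_k\mid\mathbf G)\le I(W_k;\bar Y^n\mid\mathbf G)+H(V_k\mid W_k,\mathbf G)+H(V_k\mid\bar Y^n,\mathbf G)\lesssim J_k .$$

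For item 3, write
$$I(W_{\mathcal U};Y_i^n\mid W_{\mathcal U^c},\mathbf G)\le H(V_{\mathcal U}\mid\mathbf G)+h(Y_i^n\mid V_{\mathcal U},W_{\mathcal U^c},\mathbf G)-nN\log\pi e .$$
Under the last conditioning, we may reduce $Y_i(t)$ to
$$\sum_{k\in\mathcal U}G_{ik}(t)\big(X_k(t)-q_{S_t}(X_k(t))\big)+Z_i(t).$$
The variables $G_{ik}(t)$ and $Z_i(t)$ are independent of $(S_t,X_{\mathcal N_j}(t))$. So (10) and (14) apply, and item 3 follows. ∎

### B. Capacity Outer Bound

We now relate the rates to $J$ and the $J_k$.

**Lemma 12.** Let $\mathcal U,\mathcal V\subseteq\mathcal N_j$ with $|\mathcal U|=N+1$ and $|\mathcal V|=N$. Then
$$\sum_{k\in\mathcal U}(nR_k-J_k)\lesssim J, \tag{15}$$
$$\sum_{k\in\mathcal V}nR_k+\sum_{k\in\mathcal N_j\setminus\mathcal V}J_k\lesssim J, \tag{16}$$
$$nR_j+J\lesssim nN\log P. \tag{17}$$

*Proof.* To show (15), pick $i\in\mathcal U$. Then
$$\begin{aligned}
n\sum_{k\in\mathcal U}R_k&\lesssim I(W_i;Y_i^n\mid W_{\mathcal U^c},\mathbf G)+I(W_{\mathcal U\setminus\{i\}};Y_i^n\mid W_i,W_{\mathcal U^c},\mathbf G)&&\text{(Fano, Lemma 9)}\\
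&=I(W_{\mathcal U};Y_i^n\mid W_{\mathcal U^c},\mathbf G)\\
&\lesssim\sum_{k\in\mathcal U}J_k+J&&\text{(Lemma 11).}
\end{aligned}$$

To show (16), use the chain rule:
$$J=I(W_{\mathcal N_j\setminus\mathcal V};\bar Y^n\mid\mathbf G)+I(W_{\mathcal V};Y_j^n\mid W_{\mathcal V^c},\mathbf G).$$
Since the messages are independent, the first term is at least $\sum_{k\in\mathcal N_j\setminus\mathcal V}J_k$. Lemma 9 bounds the second term from below.

To show (17), note that $J=I(W_{\mathcal N_j};Y_j^n\mid W_j,\mathbf G)$. By Fano's inequality and the maximum-entropy bound,
$$nR_j+J\le I(W_1,\dots,W_K;Y_j^n\mid\mathbf G)+o(n)\le nN\log(1+KP)+o(n). \qquad ∎$$

### C. Proof of Theorem 1

Put
$$\kappa=K-1-N,\qquad \Sigma_R=n\sum_{k\in\mathcal N_j}R_k,\qquad \Sigma_J=\sum_{k\in\mathcal N_j}J_k .$$
Averaging (15) over all $\mathcal U$ and (16) over all $\mathcal V$ gives
$$\frac{N+1}{K-1}(\Sigma_R-\Sigma_J)\lesssim J,\qquad \frac{N\Sigma_R+\kappa\Sigma_J}{K-1}\lesssim J .$$
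Multiply the first inequality by $\kappa$ and the second by $N+1$, and add. The terms in $\Sigma_J$ cancel. Since $\kappa+N=K-1$, we obtain
$$(N+1)\Sigma_R\lesssim KJ.$$
Substituting this in (17), dividing by $n$ and letting $n\to\infty$ gives (1). ∎
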